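\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Av}{\mathbb E}
\newcommand{\Ne}{\mathcal N}
\newcommand{\D}{\mathcal D_\lambda}
\newcommand{\Er}{\mathcal E_\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Fixed points and embeddings between noncommutative $L_p$-spaces]{Fixed points, embeddings between noncommutative $L_p$-spaces and quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Junge and Palazuelos that $\ell_p$-sums of Schatten classes embed completely isometrically, with complemented range, into $S_q^d(\ell_p^N)$. The range is the fixed-point space of a finite group, and one averaging lemma shows that the normalized norms of fixed points do not depend on $q$. This leaves only the case $q=p$, which is Fubini's theorem. The same lemma gives the superdense coding embedding and the $d$-norms of the depolarizing and erasure channels.
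\end{abstract}

\maketitle

\section{Introduction}

The problem of embedding one $L_p$-space into another has a natural operator space version, formulated with Pisier's vector valued Schatten classes \cite{Pisier}. For an operator space $E$, these are the interpolation spaces $S_p^n[E]=\big(M_n[E],S_1^n\widehat\otimes E\big)_{1/p}$. Using sums of independent noncommutative random variables, Junge and Parcet \cite{JParcet} found a complemented, completely isomorphic copy of $S_p^n$ in a space $S_q^d(\ell_p^{n^2})$, with $d=n^{n^2}$. Junge and Palazuelos then discovered that quantum teleportation gives a complete isometry with $d=n$. Their main theorem \cite[Theorem 1.1]{JP} is the following.

\begin{theorem}\label{main}
Let $1\le p,q\le\infty$, let $d$ be the least common multiple of the positive integers $n_1,\dots,n_k$, and put $N=n_1^2+\dots+n_k^2$. There are completely positive maps
\[
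J:S_p^{n_1}\oplus_p\dots\oplus_pS_p^{n_k}\to S_q^d(\ell_p^N),\qquad
W:S_q^d(\ell_p^N)\to S_p^{n_1}\oplus_p\dots\oplus_pS_p^{n_k}
\]
such that $J$ is a complete isometry, $W$ is a complete contraction and $WJ=\id$. For every operator space $E$, the maps $J\otimes\id_E$ and $W\otimes\id_E$ are likewise a complete isometry and a complete contraction between $S_p^{n_1}[E]\oplus_p\dots\oplus_pS_p^{n_k}[E]$ and $S_q^d(\ell_p^N[E])$.
\end{theorem}

The proof in \cite{JP} starts from the teleportation identity and estimates $J$ and $W$ separately, each at $p=1$ and at $p=\infty$. It then interpolates, using analytic families of operators when there are several summands, and it reaches $q<p$ by duality. Later, Gao, Harris and Junge \cite{GHJ} lifted the case $k=1$, $(p,q)=(1,\infty)$ to an isomorphism of $C^*$-algebras involving crossed products by $\Z_n$.

The purpose of this note is to replace those steps by a single observation. Suppose that a finite group acts irreducibly on $\C^d$ and by complete isometries on an operator space $X$. Then, for an \emph{invariant} element $z\in M_d\otimes X$, the number $d^{-1/q}\|z\|_{S_q^d[X]}$ is the same for all $q$ (Lemma \ref{key}). We realize $\bigoplus_iM_{n_i}$ as the invariant part of $M_d\otimes\ell_p^N$. We may therefore take $q=p$, where the norm is read off from Fubini's theorem. The complementation comes from averaging over the group. All pairs $(p,q)$ are treated together, and the only results quoted are basic properties of $S_p[E]$ that also underlie \cite{JP}.

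The ingredients have precedents. Our maps are essentially those of \cite{JP}, and the symmetry under Weyl operators is prominent in \cite{GHJ}. The row--diagonal--column factorization in the proof of Lemma \ref{key} is the one used for completely positive maps by Devetak, Junge, King and Ruskai \cite[Section 3.2]{DJKR}. Averaging the densities in a factorization over an irreducible representation is a familiar device; see \cite[Section 4]{JPsum} and \cite[Theorem 3.3]{BBLM}. Our contribution is to combine these into Lemma \ref{key} and to deduce the embeddings from it.

A different group action gives the companion result \cite[Theorem 1.3]{JP}, which was originally obtained from superdense coding.

\begin{theorem}\label{dense}
For $1\le p,q\le\infty$ there are a completely positive complete isometry $H:\ell_p^{n^2}\to S_q^n(S_p^n)$ and a completely positive complete contraction $Q:S_q^n(S_p^n)\to\ell_p^{n^2}$ with $QH=\id$. The norm assertions remain true with coefficients in any operator space $E$.
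\end{theorem}

The lemma also shortens the applications in \cite{JP}. These concern the depolarizing and erasure channels on $S_1^n$,
\[
\D(\rho)=\lambda\rho+(1-\lambda)\tr(\rho)\frac{1_n}{n},\qquad
\Er(\rho)=\lambda\rho\oplus(1-\lambda)\tr(\rho),\qquad 0\le\lambda\le1 .
\]
For a map $T:X\to Y$, write $\|T\|_d=\|\id_d\otimes T:M_d[X]\to M_d[Y]\|$. Let $C^d_{prod}$ be the product state classical capacity assisted by $d$-dimensional entanglement (see \eqref{cap}), and let $C^d(\Ne)=\sup_k\frac1kC^{d^k}_{prod}(\Ne^{\otimes k})$. We write $\log$ for $\log_2$ and $H_2$ for the binary entropy.

\begin{theorem}[\cite{JP}]\label{norms}
Let $1\le d\le n$ and $\mu=\lambda+\frac{1-\lambda}{nd}$. Then
\begin{align*}
\|\D:S_1^n\to S_p^n\|_d&=\Big(\tfrac1d\big(\lambda d+\tfrac{1-\lambda}n\big)^p+\big(n-\tfrac1d\big)\big(\tfrac{1-\lambda}n\big)^p\Big)^{1/p},\\
\|\Er:S_1^n\to S_p^n\oplus_p\C\|_d&=\big(\lambda^pd^{p-1}+(1-\lambda)^p\big)^{1/p},\\
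C^d_{prod}(\D)&=\log(nd)+\mu\log\mu+(nd-1)\tfrac{1-\lambda}{nd}\log\tfrac{1-\lambda}{nd},\\
C^d_{prod}(\Er)&=\lambda\log(nd).
\end{align*}
\end{theorem}

The case $n=4$, $d=2$ of the next statement appears in \cite{JP}, where it is checked with a plot.

\begin{corollary}\label{nonadd}
If $d\ge2$, $d^2\le n$ and $0<\lambda<1$, then $C^{d^2}_{prod}(\D\otimes\D)>2C^d_{prod}(\D)$. In particular, $C^d(\D)>C^d_{prod}(\D)$.
\end{corollary}

\begin{theorem}[\cite{JP}]\label{erasure}
With $d$ and $\mu$ as in Theorem \ref{norms}, $C^{d^k}_{prod}(\Er^{\otimes k})=k\lambda\log(nd)$ for every $k$, and
\[
\lambda\log(nd)-H_2(\mu)\le C^d_{prod}(\D)\le C^d(\D)\le C^d(\Er)=\lambda\log(nd).
\]
\end{theorem}

Section \ref{sec:emb} contains the complete proofs of Theorems \ref{main} and \ref{dense}. The rest of the paper deals with the applications. Section \ref{sec:cov} gives a formula for covariant channels, and Sections \ref{sec:dep} and \ref{sec:era} apply it to $\D$ and $\Er$.

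\section{Teleportation as averaging: embeddings onto fixed points}\label{sec:emb}

\subsection{Background on vector valued Schatten classes}

Let $X$ be an operator space and $1\le q\le\infty$. As a vector space $S_q^m[X]$ is $M_m\otimes X$, and $S_\infty^m[X]=M_m[X]$. Scalar matrices act on it by multiplication, and $\|\cdot\|_q$ is the Schatten norm for the unnormalized trace. We need the following facts from \cite{Pisier}.

\smallskip
\noindent\emph{Factorization} \cite[Theorem 1.5 and Lemma 1.7]{Pisier}. With $a,b$ ranging over $M_m$,
\begin{align}
\|z\|_{S_q^m[X]}&=\inf\big\{\|a\|_{2q}\|y\|_{M_m[X]}\|b\|_{2q}:\ z=ayb\big\},\label{inf}\\
\|y\|_{M_m[X]}&=\sup\big\{\|ayb\|_{S_q^m[X]}:\ \|a\|_{2q},\|b\|_{2q}\le1\big\}.\label{sup}
\end{align}
It follows that $\|T\|_m=\|\id_m\otimes T:S_q^m[X]\to S_q^m[Y]\|$ for every $T:X\to Y$. So complete contractions and complete isometries can be recognized with whichever exponent is convenient.

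\smallskip
\noindent\emph{Fubini's theorem} \cite[Corollary 1.3, Theorem 1.9 and Chapter 2]{Pisier}. We have, completely isometrically,
\begin{equation}\label{fub}
S_q^m[S_q^d[X]]=S_q^{md}[X]=S_q^d[S_q^m[X]],\qquad
S_q^m[X_1\oplus_q\dots\oplus_qX_k]=S_q^m[X_1]\oplus_q\dots\oplus_qS_q^m[X_k],
\end{equation}
and the block diagonal matrices in $S_q^m[X]$ form the $\ell_q$-sum of their blocks. In particular, $\|x\otimes1_l\|_{S_q^{ml}[X]}=l^{1/q}\|x\|_{S_q^m[X]}$. Note also that $\Ad u:x\mapsto uxu^*$ is a complete isometry of $S_q^d[X]$ for every unitary $u\in M_d$.

\subsection{Averaging and the embeddings}

We write $\Av_g$ for the average over a finite set $G$. Consider unitaries $(u_g)_{g\in G}$ in $M_d$ such that
\begin{equation}\label{twirl}
\Av_g\,u_gxu_g^*=\frac{\tr(x)}d\,1_d\qquad(x\in M_d).
\end{equation}
The standard example is given by the Weyl operators $w_{(s,t)}e_j=e^{2\pi isj/d}e_{j+t}$, where $(s,t)\in\Z_d^2$. Indeed, the average over $s$ removes the off-diagonal entries of $x$, and the average over $t$ makes the diagonal constant. Since $w_gw_h$ is a scalar multiple of $w_{g+h}$, the maps $\Ad w_g$ form an action of $\Z_d^2$.

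\begin{lemma}\label{key}
Assume \eqref{twirl}, let $\alpha_g:X\to X$ be complete contractions, and put $P=\Av_g\,\Ad u_g\otimes\alpha_g$. Then
\[
\big\|P:S_q^d[X]\to S_r^d[X]\big\|_{cb}\le d^{\frac1r-\frac1q}\qquad\text{for all }1\le q,r\le\infty .
\]
Hence $P$ is a complete contraction on each $S_q^d[X]$. On the fixed points of $P$, the matrix norms of $S_q^d[X]$, multiplied by $d^{-1/q}$, are independent of $q$.
\end{lemma}

\begin{proof}
Suppose first that $r=\infty$. Let $z\in S_q^m[S_q^d[X]]=S_q^{md}[X]$ have norm less than $1$. By \eqref{inf}, $z=ayb$ with $a,b\in M_m\otimes M_d$ and $\|a\|_{2q},\|b\|_{2q},\|y\|_{M_{md}[X]}\le1$. Omitting identity factors from the notation,
\[
Pz=\Av_g\,(u_ga)\,\alpha_g(y)\,(bu_g^*)=RYC .
\]
Here $R$ is the row $(|G|^{-1/2}u_ga)_g$, $C$ is the column $(|G|^{-1/2}bu_g^*)_g$, and $Y=\operatorname{diag}(\alpha_g(y))$ has norm at most $1$. By \eqref{twirl} there are positive $A,B\in M_m$ with
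\[
RR^*=\Av_g\,u_gaa^*u_g^*=A^2\otimes1_d,\qquad C^*C=\Av_g\,u_gb^*bu_g^*=B^2\otimes1_d .
\]
The triangle inequality gives $d^{1/q}\|A\|_{2q}^2\le\|aa^*\|_q\le1$, and the same holds for $B$. Take polar decompositions $R=(A\otimes1_d)v$ and $C=v'(B\otimes1_d)$. Then $Pz=A(vYv')B$, and $vYv'$ lies in the unit ball of $M_m[M_d[X]]$. By \eqref{inf}, $\|Pz\|_{S_q^m[M_d[X]]}\le d^{-1/q}$, as required.

For general $r$, compose with $\id:M_d[X]\to S_r^d[X]$. This map has cb-norm at most $d^{1/r}$, because a factorization $ayb$ in $S_r^m[M_d[X]]$ is also one in $S_r^{md}[X]$, with outer factors $a\otimes1_d$ and $b\otimes1_d$. The assertion about fixed points follows by applying the estimate to both $(q,r)$ and $(r,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Factor $d=d_1\cdots d_l$ into primes, with repetitions, so that $M_d=M_{d_1}\otimes\dots\otimes M_{d_l}$. The group $G=\prod_j\Z_{d_j}^2$ acts on $M_d$ through the unitaries $u_g=w_{g_1}\otimes\dots\otimes w_{g_l}$, which satisfy \eqref{twirl}. Each $n_i$ is the product of some of the $d_j$, and grouping those factors identifies $M_d$ with $M_{n_i}\otimes M_{d/n_i}$. Let $G_i\subset G$ be the product of the groups $\Z_{d_j}^2$ over the remaining factors. It has index $n_i^2$. By \eqref{twirl} for $M_{d/n_i}$, its fixed points in $M_d$ are exactly $M_{n_i}\otimes1_{d/n_i}$.

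The set $\Omega=\bigsqcup_iG/G_i$ has $N$ points. The translations of $\Omega$ by elements of $G$ induce complete isometries $\alpha_g$ of $X=\ell_p(\Omega;E)=\ell_p^N[E]$. Regard $M_d\otimes X$ as the space of functions $f:\Omega\to M_d\otimes E$. The map $P$ of Lemma \ref{key} is then the projection onto the invariant functions, those with
\[
f(t+g)=u_gf(t)u_g^*\qquad(t\in\Omega,\ g\in G).
\]
Such a function is determined by its values at the $k$ base points $G_i\in G/G_i$, and the $i$-th value can be any element fixed by $G_i$. Thus the formula
\[
\pi(x_1,\dots,x_k)(g+G_i)=n_i^{-1/p}\,u_g\big(x_i\otimes1_{d/n_i}\big)u_g^*
\]
defines a bijection $\pi$ from $\bigoplus_iM_{n_i}\otimes E$ onto the range of $P$. By Fubini's theorem,
\[
\|\pi(x)\|_{S_p^d[X]}^p=\sum_{i=1}^kn_i^2\cdot\frac1{n_i}\cdot\frac d{n_i}\,\|x_i\|^p_{S_p^{n_i}[E]}=d\sum_{i=1}^k\|x_i\|^p_{S_p^{n_i}[E]},
\]
with maxima in place of sums if $p=\infty$. The same identity with $S_p^m[E]$ in place of $E$ shows that $d^{-1/p}\pi$ is a complete isometry into $S_p^d[X]$. By Lemma \ref{key}, $J=d^{-1/q}\pi$ is a complete isometry into $S_q^d[X]$, and $W=J^{-1}P$ is a complete contraction. Clearly $WJ=\id$.

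Both maps are the tensor product of $\id_E$ with the corresponding map for $E=\C$. In that case $P$ is an average of $*$-automorphisms of $M_d\otimes\ell_\infty^N$, and $J$ is an injective $*$-homomorphism preceded by a positive rescaling of the blocks. So $J$ and $W$ are completely positive.
\end{proof}

\begin{remark}
Written out, the $i$-th component of $W(f)$ is
\[
d^{\frac1q-1}n_i^{\frac1p-1}\sum_{g+G_i\in G/G_i}(\id_{n_i}\otimes\tr)\big(u_g^*f(g+G_i)u_g\big).
\]
Up to the choice of unitaries, this is the decoding map of \cite{JP}. The prime factorization serves only to make one group act on all the blocks. For $k=1$ one can simply take $G=\Omega=\Z_{n_1}^2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{dense}]
Apply Lemma \ref{key} with $G=\Z_n^2$, $u_g=w_g$, $X=S_p^n[E]$ and $\alpha_g=\Ad\overline{w_g}$. We have $w_gw_hw_g^*=\chi_h(g)w_h$, where $\chi_{(s',t')}(s,t)=e^{2\pi i(st'-s't)/n}$. Hence the $n^2$ unit vectors $\eta_h=n^{-1/2}\sum_jw_he_j\otimes e_j$ satisfy $(w_g\otimes\overline{w_g})\eta_h=\chi_h(g)\eta_h$. The characters $\chi_h$ are distinct, so these vectors form an orthonormal basis, and $P$ is the projection onto the matrices that are diagonal in this basis.

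In $S_p^n[X]=S_p^{n^2}[E]$ the diagonal is $\ell_p^{n^2}[E]$. By the lemma,
\[
H\big((x_h)_h\big)=n^{\frac1p-\frac1q}\sum_h|\eta_h\rangle\langle\eta_h|\otimes x_h
\]
is a complete isometry into $S_q^n[X]$, and $Q=H^{-1}P$ is a complete contraction. Complete positivity follows as before.
\end{proof}

\section{A formula for covariant channels}\label{sec:cov}

Let $\Ne:S_1^n\to S_1^m$ be a quantum channel and let $S$ denote the von Neumann entropy. We take the following expression from \cite[Proposition 5.5]{JPsum} as the definition of the capacity:
\begin{equation}\label{cap}
C^d_{prod}(\Ne)=\sup\Big\{S\Big(\sum_it_i\sigma_i^B\Big)+\sum_it_i\big[S(\sigma_i^R)-S(\sigma_i)\big]\Big\},\qquad\sigma_i=(\id_d\otimes\Ne)(\rho_i).
\end{equation}
The supremum is over finite ensembles $(t_i,\rho_i)$ of states on $\C^d\otimes\C^n$, and superscripts denote marginals on $R=\C^d$ and $B=\C^m$. Taking products of ensembles shows that
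\begin{equation}\label{super}
C^{dd'}_{prod}(\Ne\otimes\Ne')\ge C^d_{prod}(\Ne)+C^{d'}_{prod}(\Ne').
\end{equation}

\begin{prop}\label{cov}
Suppose that for each unitary $v\in M_n$ there is a unitary $\tilde v\in M_m$ with $\Ne\circ\Ad v=\Ad\tilde v\circ\Ne$. For $d\le n$, put $\psi=\sum_{j=1}^de_j\otimes e_j\in\C^d\otimes\C^n$ and $\omega=\frac1d(\id_d\otimes\Ne)(|\psi\rangle\langle\psi|)$. Then
\[
\|\Ne:S_1^n\to S_p^m\|_d=d^{1-\frac1p}\|\omega\|_p,\qquad
C^d_{prod}(\Ne)=S\big(\Ne(1_n/n)\big)+\log d-S(\omega).
\]
\end{prop}

\begin{proof}
Let $K=d\omega$ and $\kappa=d^{-1/p}\|K\|_p$. For $g\in\Z_d^2$ put $v_g=\overline{w_g}\oplus1_{n-d}$. Since $w_g\otimes v_g$ fixes $\psi$, the map $\Ad w_g\otimes\Ad\tilde v_g$ fixes $K$. Lemma \ref{key} therefore gives $\|K\|_{M_d[S_p^m]}=\kappa$. By \eqref{sup} with $q=1$, the norm of $|\psi\rangle\langle\psi|$ in $M_d[S_1^n]$ is $1$, so $\|\Ne\|_d\ge\kappa$.

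For the converse we compute $\|\Ne\|_d$ with the exponent $1$. It suffices to test $|\xi\rangle\langle\eta|\in S_1^{dn}$ for unit vectors $\xi$ and $\eta$. By the Schmidt decomposition, $\xi=(a\otimes v_1)\psi$ and $\eta=(b\otimes v_2)\psi$, with $\|a\|_2=\|b\|_2=1$ and $v_1,v_2$ unitary. The image of $|\xi\rangle\langle\eta|$ is $ayb^*$, where $y=(\id_d\otimes\Ne)(v_1|\psi\rangle\langle\psi|v_2^*)$. By complete positivity, $y$ is the corner of a positive $2\times2$ block matrix with diagonal entries $\tilde v_iK\tilde v_i^*$. Thus $y=\tilde v_1K^{1/2}\gamma K^{1/2}\tilde v_2^*$ for some contraction $\gamma$. For $c,c'$ in the unit ball of $S_{2p}^d$, H\"older's inequality and \eqref{sup} give
\[
\|cyc'\|_p\le\|cKc^*\|_p^{1/2}\,\|c'^*Kc'\|_p^{1/2}\le\kappa .
\]
So $\|y\|_{M_d[S_p^m]}\le\kappa$, and $\|ayb^*\|_{S_1^d[S_p^m]}\le\kappa$ by \eqref{inf}. This proves the first formula.

Now let $\rho$ be a state on $\C^d\otimes\C^n$ and $\sigma=(\id_d\otimes\Ne)(\rho)$. Write $\rho=(\rho^R)^{1/2}y(\rho^R)^{1/2}$ with $y\ge0$ and $(\id_d\otimes\tr)(y)\le1_d$. For $a,b\in M_d$ we have $\|ayb\|_1\le\|ay^{1/2}\|_2\|y^{1/2}b\|_2\le\|a\|_2\|b\|_2$, so $\|y\|_{M_d[S_1^n]}\le1$. Since $\rho^R=\sigma^R$, the first formula and \eqref{inf} yield
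\[
\|\sigma\|_p\le d^{1-\frac1p}\|\omega\|_p\|\sigma^R\|_p .
\]
Both sides equal $1$ at $p=1$, and differentiating there gives $S(\sigma^R)-S(\sigma)\le\log d-S(\omega)$. By \eqref{twirl}, covariance and the concavity of $S$, the first term in \eqref{cap} is at most $S(\Ne(1_n/n))$. The uniform ensemble of the vectors $d^{-1/2}(1_d\otimes w_g)\psi$, $g\in\Z_n^2$, attains both bounds.
\end{proof}

\section{The depolarizing channel with $d$-dimensional entanglement}\label{sec:dep}

\begin{proof}[Proof of Theorem \ref{norms} for $\D$]
Proposition \ref{cov} applies with $\tilde v=v$. The state $\omega=\frac\lambda d|\psi\rangle\langle\psi|+\frac{1-\lambda}{nd}1_{nd}$ has the eigenvalue $\mu$ once and the eigenvalue $\frac{1-\lambda}{nd}$ a further $nd-1$ times. Since $\D(1_n/n)=1_n/n$, both formulas follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonadd}]
By Theorem \ref{norms}, $(\ln2)\,C^d_{prod}(\D)=c_{nd}(\lambda)$, where $c_m$ is continuous on $[0,1]$ and
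\[
c_m(0)=c_m'(0)=0,\qquad c_m(1)=\ln m,\qquad c_m''(\lambda)=\frac{m-1}{(1-\lambda)(1+(m-1)\lambda)} .
\]
In view of \eqref{super}, it is enough to show that $f=c_{nd^2}+c_n-2c_{nd}$ is positive on $(0,1)$. We have $f(0)=f'(0)=f(1)=0$. When the three terms of $(1-\lambda)f''$ are put over their positive common denominator, the terms in $\lambda^2$ cancel. The numerator is therefore affine, and its value at $0$ is $n(d-1)^2>0$. So $f$ is strictly convex on some interval $[0,\lambda_0]$, $\lambda_0>0$, and concave on $[\lambda_0,1]$. Convexity gives $f>0$ on $(0,\lambda_0]$, and then concavity gives $f>0$ on $[\lambda_0,1)$.
\end{proof}

\section{The erasure channel with $d$-dimensional entanglement}\label{sec:era}

\begin{proof}[Proof of Theorem \ref{norms} for $\Er$]
View $S_p^n\oplus_p\C$ as a block diagonal subspace of $S_p^{n+1}$, and apply Proposition \ref{cov} with $\tilde v=v\oplus1$. The state $\omega$ has the eigenvalue $\lambda$ once and the eigenvalue $\frac{1-\lambda}d$ a further $d$ times, and the other eigenvalues vanish. This gives the norm. The capacity follows from $S(\omega)=H_2(\lambda)+(1-\lambda)\log d$ and $S(\Er(1_n/n))=H_2(\lambda)+\lambda\log n$.
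\end{proof}

For tensor powers we rely, like \cite{JP}, on strong subadditivity \cite{LR}. We use it in the form $S(A|BC)\le S(A|B)$, where $S(A|B)=S(AB)-S(B)$, and in the equivalent form that mutual information decreases under local channels. The argument is the well-known chain rule proof of Shearer's inequality (see \cite{Rad}).

\begin{proof}[Proof of Theorem \ref{erasure}]
Let $A_1,\dots,A_k$ be the input systems and let $\dim R=d^k$. Let $T\subset\{1,\dots,k\}$ contain each index independently with probability $\lambda$. The output of $\Er^{\otimes k}$ is the direct sum of the marginals on $A_T=(A_j)_{j\in T}$, weighted by the law of $T$. The entropy of this law cancels in \eqref{cap}, which leaves
\[
\Av_T\,S\Big(\sum_it_i\rho_i^{A_T}\Big)-\sum_it_i\,\Av_T\,S(A_T|R)_{\rho_i}.
\]
The first term is at most $\Av|T|\log n=k\lambda\log n$. For any state, the chain rule and strong subadditivity give
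\[
S(A_T|R)=\sum_{j\in T}S\big(A_j\,|\,RA_{T\cap\{1,\dots,j-1\}}\big)\ge\sum_{j\in T}S(A_j|RA_1\cdots A_{j-1}).
\]
Averaging over $T$, we obtain $\Av_T\,S(A_T|R)\ge\lambda S(A_1\cdots A_k|R)\ge-\lambda\log d^k$. Therefore $C^{d^k}_{prod}(\Er^{\otimes k})\le k\lambda\log(nd)$. Equality follows from \eqref{super} and Theorem \ref{norms}.

The expression in \eqref{cap} is the mutual information between $B$ and the pair formed by $R$ and the label $i$. Since $\D$ is $\Er$ followed by a channel that replaces the erasure flag by $1_n/n$, we get $C^d(\D)\le C^d(\Er)$. Finally, the state $\omega$ of Section \ref{sec:dep} satisfies $S(\omega)\le H_2(\mu)+(1-\mu)\log(nd)$. Hence $C^d_{prod}(\D)\ge\mu\log(nd)-H_2(\mu)$, and $\mu\ge\lambda$ completes the proof.
\end{proof}

\end{document}
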